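# Edge rigidity of Dyson Brownian motion from two martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the edge rigidity theorem of Aggarwal and Huang for $\beta$-Dyson Brownian motion with general initial data. The rank-one spherical integral gives a one-parameter family of martingales, and tilting by any of them pushes every particle up. Comparing two of these martingales gives an explicit tail bound for the top particle, for all initial data and all $\beta>0$. The theorem follows by calculus, with $(\log n)^{15}$ improved to $O((\log n)^{4/3})$.

## 1. Introduction

### Setting

Fix $\beta>0$, integers $1\le N\le n$, and real numbers $\lambda_1(0)\ge\dots\ge\lambda_N(0)$. Dyson Brownian motion is the ordered solution of

$$
d\lambda_i=\sigma\,dB_i+\frac1n\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j},\qquad 1\le i\le N,\qquad \sigma=\sqrt{\frac{2}{\beta n}}, \tag{1}
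$$

where the $B_i$ are independent standard Brownian motions. The case $N<n$ corresponds to placing $n-N$ particles at $-\infty$, as is allowed in [AH]. Put

$$
\mu_0=\frac1n\sum_{i=1}^N\delta_{\lambda_i(0)},\qquad G(u)=\int\frac{\mu_0(dx)}{u-x}.
$$

Let $\mu_t$ be the free convolution of $\mu_0$ with the semicircle law of variance $t$. It is the compactly supported measure whose transform $G_t(z)=\int (z-x)^{-1}\mu_t(dx)$ satisfies

$$
G_t\big(u+tG(u)\big)=G(u)\qquad\text{for all large }|u|. \tag{2}
$$

Let $E_t=\max\operatorname{supp}\mu_t$. The hypothesis on the initial data is

$$
\lambda_1(0)\le 0,\qquad \mu_0([-\eta,0])\ge b\,\eta^{3/2}\quad\text{for all }\eta_*\le\eta\le T^2. \tag{H}
$$

**Theorem A** (Aggarwal and Huang [AH, Theorem 1.3]). *Let $\beta\ge1$, $T\ge100$, $b\in(0,1)$ and $\eta_*\in(0,1/4)$, and assume (H). There is $C=C(b,T)$ such that, with probability at least $1-Ce^{-(\log n)^2}$,*

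$$
\lambda_1(t)\le E_t+(\log n)^{15}n^{-2/3}\qquad\text{for all }t\in[2^{60}b^{-6}\sqrt{\eta_*},\,T].
$$

### Previous work

Landon and Yau [LY] (for $\beta=1,2$) and Adhikari and Huang [AdH] (for $\beta\ge1$) proved edge rigidity under two-sided square-root bounds on the initial density. Theorem A needs only the lower bound.

To my knowledge, the proof in [AH] is the only previous proof of Theorem A. It derives a square-root expansion of $\mu_t$ at the edge and propagates (H) in time through a coupling that is monotone in the gaps. It then estimates the complex characteristics of the Burgers equation. Finally it proves a local law outside the spectrum by a stopping-time bootstrap.

Two recent papers also use characteristics and a bootstrap. Huang and Xu [HX] confine all particles to a fixed neighbourhood of $\operatorname{supp}\mu_t$, for arbitrary bounded initial data. Huang, Xu and Xu [HXX] prove edge bounds and convergence to the Airy$_\beta$ line ensemble for all $\beta>0$ at macroscopic times, but do not recover the $n$-dependent waiting times of [AH]. For zero initial data, tail bounds at the scale $n^{-2/3}$ were obtained from tridiagonal models by Ledoux and Rider [LR].

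### What is new

The main contribution is the proof. It uses no local law, characteristic flow, bootstrap or gap coupling, and no information about the density of $\mu_t$. It also gives a stronger statement.

**Theorem 1.** *Let $\beta>0$, $T\ge1$, $b\in(0,1)$ and $\eta_*>0$, and assume (H). Put $t_*=4\sqrt{\eta_*}/b$. For every $y\ge1$,*

$$
\mathbb P\Big(\lambda_1(t)\ge E_t+(y+2)n^{-2/3}\ \text{ for some }t\in[t_*,T]\Big)\le\frac{10\,T}{b}\,n^4\sqrt y\;e^{-\beta b\,y^{3/2}/12}.
$$

*Theorem 1 implies Theorem A.* Take $y=(24/b)^{2/3}(\log n)^{4/3}$. For $\beta\ge1$ the exponential is at most $e^{-2(\log n)^2}$, so the right side is at most $C(b,T)e^{-(\log n)^2}$. We have $t_*\le2^{60}b^{-6}\sqrt{\eta_*}$, and $1\le y\le(\log n)^{15}-2$ for $n\ge n_0(b)$. Smaller $n$ are covered by enlarging $C$. ∎

Theorem 1 comes from an inequality that needs no hypothesis on the initial data. The function $G$ is a decreasing bijection from $(\lambda_1(0),\infty)$ to $(0,\infty)$. Let $K$ be its inverse.

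**Theorem 2.** *For all $\beta>0$, all initial data, and all $t>0$, $\ell\in\mathbb R$ and $0<p<q$,*

$$
\mathbb P\Big(\max_{s\le t}\lambda_1(s)\ge\ell\Big)\le\frac{Nq}{p}\exp\Big(-\frac{\beta n}{2}\int_p^q\big(\ell-K(g)-tg\big)\,dg\Big).
$$

### Method and credit

We use martingales $M_\theta$ built from the rank-one spherical integral. Tilting by this integral is the method of Guionnet and Husson [GH] for large deviations of the top eigenvalue, and McKenna [M] applied it to deformed matrices. Those arguments evaluate the integral at the random configuration, which requires control of the whole empirical measure.

We avoid that step. Tilting by $M_\theta$ pushes all particles up, so it suffices to bound the probability under the tilted law. Under that law the natural martingale is a ratio $M_{\theta'}/M_\theta$. For $\theta'>\theta$, this ratio is large whenever $\lambda_1$ is large, *wherever the other particles are*. A related combination of tilting and monotonicity gives tail bounds in last-passage percolation [EJS].

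Besides textbook analysis and stochastic calculus, we use only the well-posedness of (1). For every $\beta>0$ and all ordered initial data, (1) has a unique continuous ordered strong solution, and each $1/(\lambda_i-\lambda_j)$ with $i\neq j$ is almost surely locally integrable in time [CL, Section 3]. In particular, the particles are distinct at almost every time. For $\beta\ge1$ see also [AGZ, Proposition 4.3.5].

## 2. The spherical integral

Put $\gamma=\beta/2$. Let $D$ be the Dirichlet probability measure on the simplex $\{w\in[0,1]^N:\sum w_i=1\}$, with density proportional to $\prod w_i^{\gamma-1}$. (For $N=1$ it is a point mass.) For $\theta>0$ and $x\in\mathbb R^N$ define

$$
F_\theta(x)=\frac{\theta^{N\gamma-1}}{\Gamma(N\gamma)}\int e^{\theta\langle w,x\rangle}\,D(dw). \tag{3}
$$

This function is positive and real-analytic in $(\theta,x)$. We write $\partial_i=\partial/\partial x_i$. The following identities for Dirichlet averages are classical [C].

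**Lemma 3.** *We have*

$$
\sum_i\partial_iF_\theta=\theta F_\theta, \tag{4}
$$

$$
\partial_iF_\theta=\gamma\int_0^\theta e^{sx_i}F_{\theta-s}\,ds, \tag{5}
$$

$$
(x_i-x_j)\,\partial_i\partial_jF_\theta=\gamma\,(\partial_i-\partial_j)F_\theta\qquad(i\ne j). \tag{6}
$$

*Proof.* Identity (4) holds because $\sum w_i=1$. For $z>\max_i x_i$, the substitution $r_i=\theta w_i$ gives

$$
\int_0^\infty e^{-z\theta}F_\theta(x)\,d\theta=\prod_i\int_0^\infty\frac{r_i^{\gamma-1}}{\Gamma(\gamma)}e^{-(z-x_i)r_i}\,dr_i=\prod_i(z-x_i)^{-\gamma}.
$$

Applying $\partial_i$ multiplies this Laplace transform by $\gamma/(z-x_i)$, which is the transform of $s\mapsto\gamma e^{sx_i}$. By uniqueness of Laplace transforms, (5) follows. In the same way, (6) follows from

$$
\frac{x_i-x_j}{(z-x_i)(z-x_j)}=\frac1{z-x_i}-\frac1{z-x_j}.\qquad∎
$$

Next we bound the growth of $F_\theta$ in $\theta$ from both sides. Part (a) will be applied to the random configuration, and part (b) to the initial one.

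**Lemma 4.** *Let $x_1\ge\dots\ge x_N$.*

*(a) If $0<\theta<\theta'$, then*

$$
\frac{F_\theta(x)}{F_{\theta'}(x)}\le\frac{N\theta'}{\theta}\,e^{-(\theta'-\theta)x_1}.
$$

*(b) If $z>x_1$ and $m=\sum_i\gamma/(z-x_i)$, then $\partial_\theta\log F_\theta(x)\le z$ at $\theta=m$.*

*Proof of (a).* By (5), $\partial_1F_\theta\ge\partial_iF_\theta>0$ for all $i$. So (4) gives $\theta F_\theta/N\le\partial_1F_\theta\le\theta F_\theta$. Also by (5), the function $e^{-\theta x_1}\partial_1F_\theta=\gamma\int_0^\theta e^{-sx_1}F_s\,ds$ increases with $\theta$. Hence

$$
\frac\theta N e^{-\theta x_1}F_\theta\le e^{-\theta x_1}\partial_1F_\theta\le e^{-\theta'x_1}\partial_1F_{\theta'}\le\theta'e^{-\theta'x_1}F_{\theta'}.\qquad∎
$$

*Proof of (b).* Let $f(\theta)=e^{-z\theta}F_\theta(x)$ for $\theta>0$, and $f=0$ on $(-\infty,0]$. We must show $f'(m)\le0$. Up to a constant, $f$ is the density of a sum of independent gamma variables, and $m$ is its mean. We show that $f$ is unimodal with mode at most $m$. The unimodality is a special case of a theorem of Wolfe [W], and we adapt the classical argument for it.

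Put $a_i(\theta)=\partial_i\log F_\theta(x)>0$. By (4) and (5),

$$
\sum_ia_i(\theta)=\theta,\qquad a_i(\theta)=\gamma\int_0^\infty e^{-(z-x_i)s}\,\frac{f(\theta-s)}{f(\theta)}\,ds. \tag{7}
$$

Differentiating (3) in $\theta$ gives

$$
\frac{\theta f'(\theta)}{f(\theta)}=N\gamma-1-\sum_i(z-x_i)\,a_i(\theta). \tag{8}
$$

If $N\gamma\le1$, then $f'<0$ on $(0,\infty)$ and we are done. Otherwise $f'(\theta)>0$ for small $\theta>0$. Let $\theta_0\in(0,\infty]$ be maximal such that $f$ is nondecreasing on $(0,\theta_0)$. For $\theta<\theta_0$, (7) gives $a_i(\theta)\le\gamma/(z-x_i)$, and summing over $i$ gives $\theta\le m$. Thus $\theta_0\le m$ and $f'(\theta_0)=0$.

It remains to show that $f'<0$ on $(\theta_0,\infty)$. The zeros of $f'$ in $(0,\infty)$ are isolated by analyticity, so $f'<0$ just to the right of $\theta_0$. Suppose that $f'$ has a next zero $\theta_1>\theta_0$. We claim that

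$$
\frac{f(\theta_1-s)}{f(\theta_1)}\ge\frac{f(\theta_0-s)}{f(\theta_0)}\qquad\text{for all }s>0.
$$

For $s<\theta_1-\theta_0$ the inequality is strict, because the left side exceeds $1$ and the right side is at most $1$. For $s\ge\theta_1-\theta_0$ it holds because $f(\theta_1-s)\ge f(\theta_0-s)$ and $f(\theta_1)<f(\theta_0)$.

By (7), it follows that $a_i(\theta_1)>a_i(\theta_0)$ for all $i$. So the right side of (8) cannot vanish at both $\theta_0$ and $\theta_1$, a contradiction. ∎

## 3. Proof of Theorem 2

Let $\tau=\inf\{s\ge0:\lambda_1(s)\ge\ell\}$. We must bound $\mathbb P(\tau\le t)$.

**Step 1: the martingales.** The generator of (1) is

$$
\mathcal L=\frac1{\beta n}\sum_i\partial_i^2+\frac1n\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j}.
$$

At points with distinct coordinates, (6) and (4) give

$$
\mathcal LF_\theta=\frac1{\beta n}\Big(\sum_i\partial_i\Big)^2F_\theta=\frac{\theta^2}{\beta n}F_\theta.
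$$

Define

$$
M_\theta(s)=e^{-\theta^2s/(\beta n)}\,\frac{F_\theta(\lambda(s))}{F_\theta(\lambda(0))},\qquad A_i(s)=\partial_i\log F_\theta(\lambda(s)).
$$

Since $F_\theta$ is smooth on all of $\mathbb R^N$, Itô's formula gives $dM_\theta=\sigma M_\theta\sum_iA_i\,dB_i$. By (4) and (5), $0\le A_i\le\theta$. By Novikov's criterion, $M_\theta$ is a positive martingale with mean $1$.

**Step 2: tilting pushes the particles up.** We show that, for every $\theta>0$,

$$
\mathbb P(\tau\le t)\le\mathbb E\big[M_\theta(\tau);\,\tau\le t\big]. \tag{9}
$$

Let $d\mathbb Q=M_\theta(t)\,d\mathbb P$. By optional stopping, the right side of (9) equals $\mathbb Q(\tau\le t)$. By Girsanov's theorem,

$$
\tilde B_i(s)=B_i(s)-\sigma\int_0^sA_i(r)\,dr,\qquad s\le t,
$$

are independent Brownian motions under $\mathbb Q$. Let $\tilde\lambda$ be the solution of (1) driven by $\tilde B$ and started at $\lambda(0)$. The law of $\tilde\lambda$ under $\mathbb Q$ is the law of $\lambda$ under $\mathbb P$. So it suffices to prove the standard comparison $\tilde\lambda_i\le\lambda_i$ on $[0,t]$.

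The difference $v=\tilde\lambda-\lambda$ is absolutely continuous, with $v(0)=0$. At almost every time,

$$
\dot v_i=-\sigma^2A_i-\sum_{j\ne i}c_{ij}(v_i-v_j),\qquad c_{ij}=c_{ji}=\frac1{n(\lambda_i-\lambda_j)(\tilde\lambda_i-\tilde\lambda_j)}>0.
$$

With $v_i^+=\max(v_i,0)$, this gives

$$
\frac12\frac{d}{ds}\sum_i(v_i^+)^2=-\sigma^2\sum_iA_iv_i^+-\sum_{i<j}c_{ij}(v_i-v_j)(v_i^+-v_j^+)\le0.
$$

Hence $v_i\le0$ on $[0,t]$ for all $i$, which proves (9).

**Step 3: comparing two martingales.** Take $\theta=\gamma np$ and $\theta'=\gamma nq$. On the event $\{\tau\le t\}$, write

$$
\frac{M_\theta(\tau)}{M_{\theta'}(\tau)}=\frac{F_\theta(\lambda(\tau))}{F_{\theta'}(\lambda(\tau))}\cdot\frac{F_{\theta'}(\lambda(0))}{F_\theta(\lambda(0))}\cdot e^{\gamma n(q^2-p^2)\tau/2}.
$$

We bound the three factors in turn.

- Since $\lambda_1(\tau)\ge\ell$, Lemma 4(a) bounds the first by $(Nq/p)\,e^{-\gamma n(q-p)\ell}$.
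- Apply Lemma 4(b) with $x=\lambda(0)$ and $z=K(g)$, so that $m=\gamma ng$. It gives $\frac{d}{dg}\log F_{\gamma ng}(\lambda(0))\le\gamma nK(g)$. So the second is at most $\exp\big(\gamma n\int_p^qK(g)\,dg\big)$.
- Since $\tau\le t$, the third is at most $\exp\big(\gamma n\int_p^qtg\,dg\big)$.

The product of these three bounds is the right side of Theorem 2. Call it $R$. By (9) and optional stopping,

$$
\mathbb P(\tau\le t)\le\mathbb E\big[M_\theta(\tau);\,\tau\le t\big]\le R\;\mathbb E\big[M_{\theta'}(\tau);\,\tau\le t\big]\le R.\qquad∎
$$

## 4. Proof of Theorem 1

**Step 1: the edge.** For $t>0$, the function $u\mapsto u+tG(u)$ is strictly convex on $(\lambda_1(0),\infty)$ and tends to $+\infty$ at both ends. Let $e_t$ be its minimum and $\xi_t$ its minimizer, and put $d_t=\xi_t-\lambda_1(0)>0$. Then

$$
-G'(\xi_t)=\int\frac{\mu_0(dx)}{(\xi_t-x)^2}=\frac1t. \tag{10}
$$

It is known that $E_t=e_t$ [B]. We need only $E_t\ge e_t$, which has a short proof. If $E_t<e_t$, both sides of (2) are real-analytic on $(\lambda_1(0),\infty)$, so they agree on this whole interval. Differentiating at $u=\xi_t$ gives $0=G'(\xi_t)$, contradicting (10).

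**Step 2: a tail bound for arbitrary initial data.** We show that, for all $t,\varepsilon>0$,

$$
\mathbb P\Big(\max_{s\le t}\lambda_1(s)\ge e_t+\varepsilon\Big)\le N\Big(1+\sqrt{\varepsilon/d_t}\Big)\exp\Big(-\frac{\beta n}{3}\,\frac{\sqrt{d_t}}{t}\,\varepsilon^{3/2}\Big). \tag{11}
$$

Write $\xi=\xi_t$, $d=d_t$ and $p=G(\xi)$, so that $e_t=\xi+tp$. For $h>0$, define $r\in(0,d)$ by $K(p+h)=\xi-r$. Since $\xi-x\ge d$ on $\operatorname{supp}\mu_0$, (10) gives $p\ge d/t$ and

$$
h=G(\xi-r)-G(\xi)=r\int\frac{\xi-x}{\xi-x-r}\,\frac{\mu_0(dx)}{(\xi-x)^2}\le\frac{rd}{(d-r)\,t}.
$$

Rearranging gives $r\ge thd/(d+th)$. Therefore

$$
K(p+h)+t(p+h)-e_t=th-r\le\frac{t^2h^2}{d+th}\le\frac{t^2h^2}{d}.
$$

Apply Theorem 2 with $\ell=e_t+\varepsilon$ and $q=p+\sqrt{\varepsilon d}/t$. Then $q/p\le1+\sqrt{\varepsilon/d}$, and

$$
\int_p^q\big(\ell-K(g)-tg\big)\,dg\ge\int_0^{\sqrt{\varepsilon d}/t}\Big(\varepsilon-\frac{t^2h^2}{d}\Big)\,dh=\frac23\,\frac{\sqrt d}{t}\,\varepsilon^{3/2}.
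$$

This proves (11).

**Step 3: the only use of (H).** Let $t_*\le t\le4T/b$, and put $\eta=(bt/4)^2\in[\eta_*,T^2]$. Since $\lambda_1(0)\le0$, we have $\xi_t\le d_t$. By (10) and (H),

$$
\frac1t\ge\frac{\mu_0([-\eta,0])}{(d_t+\eta)^2}\ge\frac{b\,\eta^{3/2}}{(d_t+\eta)^2}=\frac1t\cdot\frac{4\eta^2}{(d_t+\eta)^2}.
$$

Hence $d_t\ge\eta$, that is,

$$
\sqrt{d_t}\ge bt/4\qquad\text{for }t_*\le t\le4T/b. \tag{12}
$$

**Step 4: a union bound in time.** Put $\varepsilon=yn^{-2/3}$ and $\delta=n^{-4/3}$. For $t\in[t_*,T]$ let $t'=\delta\lceil t/\delta\rceil$. There are at most $2Tn^{4/3}$ values of $t'$, and each satisfies $\max(t_*,\delta)\le t'\le T+1\le4T/b$.

The function $G$ is decreasing and $G(\xi_t+\sqrt\delta)\le1/\sqrt\delta$. So

$$
e_{t'}\le\xi_t+\sqrt\delta+(t+\delta)\,G(\xi_t+\sqrt\delta)\le e_t+2\sqrt\delta\le E_t+2n^{-2/3}.
$$

Thus $\lambda_1(t)\ge E_t+(y+2)n^{-2/3}$ implies $\max_{s\le t'}\lambda_1(s)\ge e_{t'}+\varepsilon$. By (11) and (12), for each value of $t'$ this last event has probability at most

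$$
n\Big(1+\frac{4\sqrt\varepsilon}{b\,\delta}\Big)e^{-\beta b\,y^{3/2}/12}\le\frac{5n^2\sqrt y}{b}\,e^{-\beta b\,y^{3/2}/12}.
$$

Summing over the values of $t'$ proves Theorem 1, and with it Theorem A. ∎

## 5. Remarks

**The exponent in Theorem 2 is sharp.** Take $N=n$, $\lambda(0)=0$ and $t=1$. Then $\lambda(1)$ is the Gaussian $\beta$-ensemble and $K(g)=1/g$. For $\ell>2$, let $p<q$ be the roots of $g+1/g=\ell$. Theorem 2 gives

$$
\mathbb P(\lambda_1(1)\ge\ell)\le n\ell^2\exp\Big(-\frac{\beta n}2\int_2^\ell\sqrt{x^2-4}\,dx\Big).
$$

The exponent is the exact large deviation rate [AGZ, Section 2.6.2].

**Universality.** Aggarwal and Huang combine Theorem A with bulk rigidity and the coupling of [LY] to deduce Tracy–Widom fluctuations under further hypotheses [AH, Theorem 1.4]. That application is unchanged, and we do not reprove it.
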